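\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\bW{{\mathcal W_+}}
\def\Och{{\Omega^{ch}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}

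\begin{document}
\pagestyle{plain}

\title{The chiral Hodge cohomology of Calabi--Yau manifolds with exceptional divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the cohomology of the chiral de Rham complex, in all degrees and all conformal weights, on a rigid Calabi--Yau threefold and on a six dimensional family of Calabi--Yau threefolds, all with holonomy $SU(3)$. The calculation rests on an exact formula for the effect of resolving singularities of type $\C^d/\Z_d$. We also prove that on every Calabi--Yau manifold containing a smooth Fano divisor, the first cohomology has the largest possible order of growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The chiral de Rham complex $\Omega^{ch}_X$ of Malikov, Schechtman and Vaintrob \cite{MSV} is a sheaf of vertex algebras on a complex manifold $X$. Its cohomology, the \textsl{chiral Hodge cohomology}, extends Hodge cohomology to positive conformal weights. For a Calabi--Yau manifold it is expected to describe the half-twisted sigma model at infinite volume \cite{Kap}. It satisfies Poincar\'e duality \cite{MS2}. It was studied for projective spaces in \cite{MS1,MS3}, and for toric hypersurfaces Borisov \cite{Bor} wrote it as the cohomology of an explicit complex. On compact Ricci-flat K\"ahler manifolds the part of degree zero is now understood. Song \cite{S1} identified it with the invariants of a Lie algebra of Cartan type in a $\beta\gamma-bc$ system. Linshaw and Song \cite{LS} then proved that for holonomy $SU(d)$ it is Odake's algebra. On a K3 surface, $H^0$, duality and the elliptic genus determine the remaining group $H^1$, whose character gives the series of Mathieu moonshine \cite{S2,W}. This argument fails for threefolds, because $H^1$ and $H^2$ are dual to each other and enter the elliptic genus with opposite signs. To our knowledge, $H^1(X,\Omega^{ch}_X)$ has not been determined for any manifold with holonomy $SU(d)$, $d\geq 3$.

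In this paper (Theorem \ref{thm:threefold}) we determine all four groups $H^i(X,\Omega^{ch}_X)$ for two kinds of threefolds with holonomy $SU(3)$. One is the rigid threefold $Z$ which resolves $C^3/\Z_3$, where $C$ is the elliptic curve with an automorphism of order three. The others resolve $(S\times C)/\Z_3$, where $S$ runs through a six dimensional family of K3 surfaces. The answer is a closed formula for the characters. With $q$ marking conformal weight and $y$ marking fermion number, it begins
$$\ch H^1(Z,\Omega^{ch}_Z)=36y+(1+y)(244+324y+208y^2+36y^3)\,q+\cdots.$$
Both cases follow from Theorem \ref{thm:sequence}, which applies to every projective variety of dimension $d\geq3$ whose singular points are of type $\C^d/\Z_d$. It expresses $H^1$ of the resolution through the cohomology of the smooth locus and an explicit sum of Appell type.

Our second result (Theorem \ref{thm:growth}) holds in all dimensions. If a Calabi--Yau manifold $X$ of dimension $d$ contains a smooth Fano divisor, then the generating series of $H^1(X,\Omega^{ch}_X)$ has the largest order of growth possible on a manifold of dimension $d$. In particular
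$$\log\sum_{k\leq n}\dim H^1(X,\Omega^{ch}_X[k])\sim\pi\sqrt{2dn},$$
which is the Cardy growth for the full central charge $3d$. For holonomy $SU(d)$, the same quantity for $H^0$ is at most $(\pi\sqrt2+o(1))\sqrt n$, whatever $d$ is.

The calculation has three steps. First, the local cohomology along an exceptional divisor maps to $H^1(X,\Omega_X^{ch})$, and the kernel is controlled by global sections. Second, on the resolution of $\C^d/\Z_d$ we identify this local cohomology with the joint kernel of $d+1$ of Borisov's screening operators. Third, we replace the screening operators by their lowest order terms. Away from one line of torus weights these terms are independent fermion modes. On that line one of them is quadratic, and a Koszul complex gives the correction. The screening operators come from \cite{Bor}. The use of poles along exceptional divisors to produce cohomology goes back to work on symmetric differentials such as \cite{BO}, and the part of conformal weight one for $Z$ is closely related to the count of $H^1(Z,\End TZ)$ in \cite{AP}. We do not obtain a formula for an arbitrary Calabi--Yau threefold; the quintic is covered by neither theorem. We also do not determine the products of two classes of positive degree.

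Section \ref{sec:system} fixes notation for the $\beta\gamma-bc$ system. Section \ref{sec:screening} calculates the joint kernels of screening operators. Section \ref{sec:cdr} collects the facts we need about the chiral de Rham complex. Section \ref{sec:resolution} treats crepant resolutions and the two kinds of threefolds, and Section \ref{sec:growth} proves the growth theorem. Throughout, a Calabi--Yau manifold is a smooth complex projective variety with trivial canonical bundle.

\section{$\beta\gamma-bc$ system}\label{sec:system}

\subsection{The algebra $\bW(V)$}
Let $V$ be a complex vector space of dimension $d$. For $v\in V$, $u\in V^*$ and $j\in\Z$, we have even operators $\beta^v_j,\alpha^u_j$ and odd operators $b^v_j,c^u_j$, linear in $v$ and $u$. Their only nonzero supercommutators are
$$[\beta^v_i,\alpha^u_j]=i\langle u,v\rangle\delta_{i+j,0},\qquad [b^v_i,c^u_j]=\langle u,v\rangle\delta_{i+j,0}.$$
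As in \cite{S1}, $\bW(V)$ is the subalgebra of the $\beta\gamma-bc$ system generated by $\beta$, $\alpha=\partial\gamma$, $b$ and $c$. As a vector space it is the free supercommutative algebra on
$$\beta_{-j},\quad\alpha_{-j},\quad b_{-j},\quad c_{-j+1},\qquad j\geq1.$$
The modes $\beta_0$ and $\alpha_0$ act on it by zero. It is graded by conformal weight $k$ and fermion number $l$. A mode with index $j$ lowers $k$ by $j$, the modes of $c$ raise $l$ by one, and the modes of $b$ lower $l$ by one. Each weight space $\bW(V)[k]$ is finite dimensional.

\subsection{Characters}
For a space $R$ graded by $(k,l)$, let $\ch R=\sum\dim R[k,l]\,q^ky^l$. We calculate with characters in the field $\C(y)((q))$, and we write $f^\vee$ for the result of replacing $y$ by $y^{-1}$ in $f$. Put
$$p(x)=\prod_{j\geq1}\frac{(1+xyq^{j-1})(1+x^{-1}y^{-1}q^j)}{(1-xq^j)(1-x^{-1}q^j)},\qquad \Theta=p(1),\qquad \pi_a=y^aq^{a(a-1)/2}.$$
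The \textsl{scaling} by $x\in\C^*$ multiplies $\alpha,c$ by $x$ and $\beta,b$ by $x^{-1}$. Its graded trace on $\bW(V)$ is $p(x)^d$.

Odake's algebra $\cA_d\subset\bW(\C^d)$, $d\geq 2$, is generated by the $\mathcal N=2$ fields together with $:c^1\cdots c^d:$ and $:b^1\cdots b^d:$. It is denoted by $\cA_0(\C^d)$ in \cite{S1,LS}. Let $A_d(x)$ be the graded trace of the scaling on $\cA_d$. By \cite{O1,O2}, $\cA_d$ is the sum of the integral spectral flows of the $\mathcal N=2$ vacuum module, and
\begin{equation}\label{eqn:odake}
A_d(x)=\Theta\sum_{a\in\Z}\frac{(1-q)\,x^{da}\,\pi_a^{d-1}}{(1+yq^a)(1+y^{-1}q^{1-a})}.
\end{equation}
This formula makes our answers explicit, but the proofs of the theorems do not use it.

\section{Screening operators and their joint kernels}\label{sec:screening}

\subsection{Lowest terms}
Let $F=\bW(V)$. The \textsl{degree} of a monomial is the number of factors $\beta$ and $b$ minus the number of factors $\alpha$ and $c$. Every $\beta_j$ with $j\neq0$ and every $b_j$ has degree one. If $V=V''\oplus V'$, we also have the bidegree $(\deg'',\deg')$, which counts the factors from $V''$ and $V'$ separately. We order bidegrees lexicographically.

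Fix one of these two gradings. The \textsl{lowest term} of a vector or an operator is its nonzero homogeneous component of smallest degree. For a subspace $R\subset F$ graded by $(k,l)$, let $\gr R$ be the span of the lowest terms of its elements. Then $\ch\gr R=\ch R$.

\begin{lemma}\label{lem:free}
Let $D_1,\dots,D_r$ be anticommuting odd operators on $F$ with $D_i^2=0$, such that $D_i$ changes $(k,l)$ by $(-h_i,-1)$. Assume that their lowest terms are linearly independent modes $B_i=b^{v_i}_{h_i}$. Then $F$ is a free module over the exterior algebra on $D_1,\dots,D_r$, and
$$\gr\bigcap_i\Ker D_i=\bigcap_i\Ker B_i,\qquad \ch\bigcap_i\Ker D_i=\frac{\Theta^d}{\prod_i(1+yq^{h_i})}.$$
\end{lemma}
\begin{proof}
The $B_i$ and suitable modes of $c$ generate a Clifford algebra. So there is a subspace $R$, homogeneous for all gradings, with $F=\bigoplus_IB_IR$. Here $I$ runs over the subsets of $\{1,\dots,r\}$, $B_I=\prod_{i\in I}B_i$, and each $B_I$ is injective on $R$.

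The map $B_Iu\mapsto D_Iu$, $u\in R$, preserves the finite dimensional spaces $F[k,l]$, and it differs from the identity by terms which raise the degree. Hence it is bijective, and $F$ is free. The joint kernel is $D_1\cdots D_rR$, whose lowest terms span $B_1\cdots B_rR$. Finally, $\ch D_IR=\ch(D_1\cdots D_rR)\prod_{i\notin I}yq^{h_i}$, and summing over $I$ gives the character.
\end{proof}

\subsection{Screening operators}
Let $N$ be a lattice with dual $M$, and let $V=N\otimes\C$. For $v\in V$ put
$$b^v(z)=\sum_jb^v_jz^{-j-1},\qquad\varphi^v(z)=-\sum_{j\neq0}\frac1j\beta^v_jz^{-j}.$$
Fix $\mu\in M$. For $\rho\in N$, the screening operator on $F$ is
$$S_\rho=\Res_z\,z^{\langle\mu,\rho\rangle}\,b^\rho(z)\exp\varphi^\rho(z).$$
It acts on each vector by a finite sum, and it changes $(k,l)$ by $(-\langle\mu,\rho\rangle,-1)$. The modes of $\beta$ and $b$ supercommute, so the $S_\rho$ anticommute and have square zero. For the grading by degree, the lowest term of $S_\rho$ is $b^\rho_{\langle\mu,\rho\rangle}$. Thus Lemma \ref{lem:free} applies to the screening operators of any linearly independent set of lattice vectors.

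\subsection{The case of one linear relation}\label{sub:relation}
Let $d\geq 2$, let $\rho_1,\dots,\rho_d$ be the standard basis of $\Z^d$, and put
$$\rho_0=\frac1d\sum_{i=1}^d\rho_i,\qquad N=\Z^d+\Z\rho_0,\qquad M=\Big\{\mu\in\Z^d\ \Big|\ \sum\mu_i\in d\Z\Big\}.$$
For $\mu\in M$ write $a=\langle\mu,\rho_0\rangle=\frac1d\sum\mu_i$, $s=yq^a$ and $S_i=S_{\rho_i}$. Let
$$\Gamma_\mu=\bigcap_{i=0}^d\Ker S_i\subset F.$$

\begin{proposition}\label{prop:kernel}
Let $\delta_\mu=1$ if $\mu=(a,\dots,a)$, and $\delta_\mu=0$ otherwise. Then
$$\ch\Gamma_\mu=\frac{\Theta^d}{(1+s)\prod_{i=1}^d(1+yq^{\mu_i})}+\delta_\mu\frac{s\,\pi_a^{d-1}\,\Theta}{(1+s)^2}.$$
\end{proposition}
\begin{proof}
The lowest terms of $S_0,\dots,S_d$ are $\frac1d\sum_ib^{\rho_i}_a$ and $b^{\rho_1}_{\mu_1},\dots,b^{\rho_d}_{\mu_d}$. They are linearly independent unless all $\mu_i$ equal $a$. So the case $\delta_\mu=0$ follows from Lemma \ref{lem:free}. From now on $\mu=(a,\dots,a)$.

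\smallskip
\textsl{Step 1: new generators.}
Let $\epsilon_i=\rho_i-\rho_0$ for $1\leq i\leq d$. These vectors have sum zero and span the hyperplane $V''$ orthogonal to $V'=\C\rho_0$. We use the bidegree for $V=V''\oplus V'$. We have
$$S_i=\Res_z\,z^a\,\big(b^{\rho_0}(z)+b^{\epsilon_i}(z)\big)\exp\varphi^{\rho_0}(z)\exp\varphi^{\epsilon_i}(z).$$
The part of $S_i$ with $\deg''=0$ is $S_0$, and the part with $\deg''=1$ is linear in $\epsilon_i$. Both parts cancel in
$$D=\sum_{i=1}^dS_i-dS_0.$$
So the lowest term of $D$ has bidegree $(2,0)$. It is
$$D_2=\sum_{i=1}^d\Res_z\,z^ab^{\epsilon_i}(z)\varphi^{\epsilon_i}(z)=-\sum_{i=1}^d\sum_{j\neq0}\frac1j\,b^{\epsilon_i}_{a-j}\beta^{\epsilon_i}_j.$$
The lowest terms of $S_0$ and of $S_i-S_0$, $1\leq i<d$, are the independent modes $b^{\rho_0}_a$ and $b_a^{\epsilon_i}$. Let $\cN$ be the joint kernel of these $d$ operators. Then $D$ preserves $\cN$, and $\Gamma_\mu=\Ker(D|_\cN)$. By Lemma \ref{lem:free},
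$$\cN_0:=\gr\cN=\bigcap_{v\in V}\Ker b^v_a,\qquad\ch\cN_0=\frac{\Theta^d}{(1+s)^d}.$$

\smallskip
\textsl{Step 2: the cohomology $H$ of $(\cN_0,D_2)$.}
Let $e_1,\dots,e_{d-1}$ be an orthonormal basis of $V''$. Since $\epsilon_i$ is the orthogonal projection of $\rho_i$ to $V''$, we have $\sum\epsilon_i\otimes\epsilon_i=\sum e_i\otimes e_i$. So $(\cN_0,D_2)$ is a tensor product of $d$ copies of $\Ker b_a\subset\bW(\C)$. The copy belonging to $V'$ has zero differential and character $\Theta/(1+s)$. Each of the other $d-1$ copies has the differential $-\sum_{j\neq0}\frac1jb_{a-j}\beta_j$.

Such a copy is in turn the tensor product over $j\neq0$ of the complexes $P_j\otimes\Lambda_{a-j}$ with differential $b_{a-j}\beta_j$. Here $\Lambda_i$ is the two dimensional module of $b_i,c_{-i}$, and $P_j$ is $\C[\beta_j]$ for $j<0$ and $\C[\alpha_{-j}]$ for $j>0$. Only finitely many factors matter in each conformal weight.

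For $j<0$, the operator $\beta_j$ is injective on $P_j$ with cokernel $\C$. The cohomology is spanned by $1$ times the vector killed by $b_{a-j}$. For $j>0$, the operator $\beta_j$ is surjective with kernel $\C$. The cohomology is spanned by $1$ times the vector killed by $c_{j-a}$. So the cohomology of the copy is spanned by the purely fermionic vector killed by $b_i$ for $i\geq a$ and by $c_{-i}$ for $i<a$. This vector is $c_0c_{-1}\cdots c_{-a+1}$ if $a\geq0$, and $b_{-1}\cdots b_a$ if $a<0$. It has character $\pi_a$ and degree $-a$. Therefore
$$\ch H=\frac{\pi_a^{d-1}\Theta}{1+s},$$
and $H$ is concentrated in the single value $\deg''=m$, where $m=-a(d-1)$.

\smallskip
\textsl{Step 3: $\gr\Gamma_\mu=\Ker(D_2|_{\cN_0})$.}
The lowest term of a $D$-cycle is a $D_2$-cycle. Conversely, let $u_0\in\cN_0$ be a nonzero $D_2$-cycle, homogeneous for all gradings. We must show that it is the lowest term of a $D$-cycle in $\cN$.

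If $u_0=D_2w_0$, choose $w\in\cN$ with lowest term $w_0$ and take $Dw$. Otherwise $u_0$ has $\deg''=m$. Choose $u\in\cN$ with lowest term $u_0$, and suppose $Du\neq0$. The lowest term of $Du$ is a $D_2$-cycle, because $D^2=0$, and it has $\deg''\geq m+2$. By Step 2 it equals $D_2w_0$ for some homogeneous $w_0\in\cN_0$. The bidegree of $w_0$ is larger than that of $u_0$, because $D_2u_0=0$. Choose $w\in\cN$ with lowest term $w_0$, and replace $u$ by $u-w$. This keeps the lowest term of $u$ and raises the lowest bidegree of $Du$. The weight spaces are finite dimensional, so after finitely many steps $Du=0$.

\smallskip
\textsl{Step 4: the character.}
For $D_2$ acting on $\cN_0$ we have
$$\ch\cN_0=\ch\Ker D_2+s\ch\Img D_2,\qquad\ch\Ker D_2=\ch\Img D_2+\ch H.$$
Hence $\ch\Gamma_\mu=(\ch\cN_0+s\ch H)/(1+s)$, as claimed.
\end{proof}

\section{Chiral de Rham complex}\label{sec:cdr}

\subsection{The sheaf and its filtration}\label{sub:filtration}
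We use the algebraic chiral de Rham complex, and we drop the subscript $X$ when it is clear. On a projective manifold it has the same cohomology as the analytic one \cite{MS2}. On an open set $U$ with \'etale coordinates $\gamma^1,\dots,\gamma^d$, applying creation operators to functions gives a linear isomorphism
\begin{equation}\label{eqn:local}
\bW(\C^d)\otimes\cO(U)\cong\Och(U).
\end{equation}
The mode $\beta^i_0$ acts as $\partial/\partial\gamma^i$. Let $Q=\sum:\beta^ic^i:$. In other coordinates $\tilde\gamma^i$, the generators are
\begin{equation}\label{eqn:change}
\tilde c^i=Q_{(0)}\tilde\gamma^i,\qquad\tilde b^i=\sum_j:\frac{\partial\gamma^j}{\partial\tilde\gamma^i}b^j:,\qquad\tilde\beta^i=Q_{(0)}\tilde b^i.
\end{equation}

Filter \eqref{eqn:local} by the number of factors $\alpha$ minus the number of factors $\beta$. This filtration is independent of the coordinates, and it is finite on each weight space $\Och[k]$. The associated graded sheaf is the vector bundle $\bW(TX)$, a direct sum of tensor bundles; see \cite{MSV} and \cite[Section 2]{S2}. The following facts therefore pass from vector bundles to $\Och$.
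\begin{enumerate}[(i)]
\item The higher cohomology of $\Och$ vanishes on affine open sets.
\item If $x$ is a point, then $H^i_{\{x\}}(X,\Och)=0$ for $i<d$.
\item An \'etale map $X'\to X$ which is an isomorphism over a closed subscheme $E\subset X$ induces an isomorphism on $H^*_E(-,\Och)$.
\item If $\tilde U\to U$ is a finite \'etale Galois cover with group $G$, then $H^i(U,\Och)=H^i(\tilde U,\Och)^G$.
\end{enumerate}

\subsection{Global sections and duality}
Let $X$ be projective of dimension $d$. By \cite[Theorem 1.1]{MS2}, there are canonical isomorphisms
\begin{equation}\label{eqn:duality}
H^i(X,\Och[k,l])^*\cong H^{d-i}(X,\Och[k,d-l]).
\end{equation}
If the holonomy group of $X$ is $SU(d)$, then by \cite{S1,LS}
\begin{equation}\label{eqn:sections}
H^0(X,\Och)\cong\cA_d.
\end{equation}
Here the generator $:c^1\cdots c^d:$ corresponds to the holomorphic volume form, and $:b^1\cdots b^d:$ to its inverse.

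\subsection{Toric charts}
Let $N$, $M$ and $F$ be as in Section \ref{sec:screening}. In logarithmic coordinates, the sections of $\Och$ on the torus $\operatorname{Spec}\C[M]$ form the space $\bigoplus_{\mu\in M}Fe^\mu$. The gradings on $Fe^\mu$ are those of $F$. If $\sigma$ is part of a basis of $N$, let $U_\sigma$ be the affine toric variety of the cone that it spans. The next lemma is due to Borisov \cite[Section 6]{Bor}.

\begin{lemma}\label{lem:toric}
$\Och(U_\sigma)=\bigoplus_{\mu\in M}\big(\bigcap_{\rho\in\sigma}\Ker S_\rho\big)e^\mu$.
\end{lemma}
\begin{proof}
We recall the reason. By taking tensor products, we may assume $N=\Z$ and $U_\sigma=\C$. The screening operator is the zero mode of a field in a lattice vertex superalgebra containing $\bigoplus Fe^\mu$, so its kernel is a vertex subalgebra. It kills the four generators
$$e^1,\qquad c_0e^1,\qquad b_{-1}e^{-1},\qquad(\beta_{-1}-c_0b_{-1})e^{-1}$$
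of $\Och(\C)$. The two sides have the same character, by Lemma \ref{lem:free} and Kronecker's identity
$$\frac{p(x)}{1-x}=\Theta\sum_{\mu\in\Z}\frac{x^\mu}{1+yq^\mu}.\qedhere$$
\end{proof}

\section{Chiral Hodge cohomology of crepant resolutions}\label{sec:resolution}

\subsection{The local model}
Let $\Z_d$ act on $\C^d$ by scalars, and let $K$ be the blow-up of $\C^d/\Z_d$ at its singular point. It is the total space of the canonical bundle of $\mathbb P^{d-1}$, and the exceptional divisor $E$ is the zero section. With $M$ and $a=\frac1d\sum\mu_i$ as in \ref{sub:relation}, define
\begin{equation}\label{eqn:L}
\cL_d=\Theta^d\sum_{\mu\in M}\frac{yq^a}{(1+yq^a)\prod_{i=1}^d(1+yq^{\mu_i})}+\Theta\sum_{a\in\Z}\frac{y^2q^{2a}\,\pi_a^{d-1}}{(1+yq^a)^2}.
\end{equation}
The term of the first sum indexed by $\mu$ has order $\max(a,0)+\sum_i\max(-\mu_i,0)$ in $q$. So both sums converge as power series in $q$.

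\begin{proposition}\label{prop:local}
$\ch H^1_E(K,\Och)=\cL_d$.
\end{proposition}
\begin{proof}
Since $E$ is a divisor, $H^1_E(K,\Och)$ is the space of global sections of
$$\cP=\Och(*E)/\Och,$$
where $\Och(*E)$ is the sheaf of sections with poles along $E$. The variety $K$ is toric with lattice $N$, and $E$ corresponds to $\rho_0$. It is covered by the charts $U_\sigma$, where $\sigma$ is a proper subset of $\{\rho_0,\dots,\rho_d\}$ containing $\rho_0$. This cover is closed under intersections. By (i),
$$\cP(U_\sigma)=\Och(U_{\sigma\setminus\rho_0})/\Och(U_\sigma).$$

Fix $\mu\in M$. By Lemma \ref{lem:free}, $F$ is free over the exterior algebra on the $S_\rho$, $\rho\in\sigma$. So $S_0$ maps $\bigcap_{\rho\in\sigma\setminus\rho_0}\Ker S_\rho$ onto $\bigcap_{\rho\in\sigma}\Ker S_\rho$. By Lemma \ref{lem:toric}, $S_0$ therefore identifies the part of $\cP(U_\sigma)$ of torus weight $\mu$ with $\bigcap_{\rho\in\sigma}\Ker S_\rho$. Under these identifications the restriction maps become inclusions of subspaces of $F$. So $S_0$ identifies the global sections of torus weight $\mu$ with $\Gamma_\mu$.

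Since $S_0$ changes $(k,l)$ by $(-a,-1)$, the character is $\sum_\mu yq^a\ch\Gamma_\mu$. This equals $\cL_d$ by Proposition \ref{prop:kernel}.
\end{proof}

\subsection{The exact sequence}
We say that a point of a variety is \textsl{of type $\C^d/\Z_d$} if it has an \'etale neighborhood in common with the singular point of $\C^d/\Z_d$. An isolated fixed point of an action of $\Z_d$ on a smooth $d$-fold gives such a point if the group acts faithfully by scalars on the tangent space.

\begin{thm}\label{thm:sequence}
Let $Y$ be a projective variety of dimension $d\geq3$ whose singular locus consists of $r$ points of type $\C^d/\Z_d$. Let $U$ be its smooth locus, and let $X$ be the blow-up of the singular points. Then there is an exact sequence of graded $H^0(X,\Och)$ modules
\begin{multline*}
0\to H^0(X,\Och)\to H^0(U,\Och)\to H^1_E(K,\Och)^{\oplus r}\\
\to H^1(X,\Och)\to H^1(U,\Och)\to0.
\end{multline*}
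In particular,
$$\ch H^1(X,\Och)=r\cL_d+\ch H^1(U,\Och)-\ch H^0(U,\Och)+\ch H^0(X,\Och).$$
\end{thm}
\begin{proof}
Let $E_1,\dots,E_r$ be the exceptional divisors, and consider the long exact sequence of local cohomology along their union. For each $i$, choose an affine common \'etale neighborhood $Y_i$ of the $i$-th singular point, with exactly one point over the singular loci. Its blow-up $X_i$ is \'etale over both $X$ and $K$. By (iii),
$$H^*_{E_i}(X,\Och)\cong H^*_{E_i}(X_i,\Och)\cong H^*_E(K,\Och).$$

It remains to show that the boundary map $H^1(U,\Och)\to H^2_{E_i}(X,\Och)$ is zero. This map factors through $H^1(X_i\setminus E_i,\Och)$. Now $X_i\setminus E_i$ is the quotient by $\Z_d$ of the complement of a point in the smooth affine variety $Y_i\times_{\C^d/\Z_d}\C^d$. Since $d\geq3$, this $H^1$ vanishes by (i), (ii) and (iv).

All terms are finite dimensional in each conformal weight, and the formula for the characters follows from Proposition \ref{prop:local}.
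\end{proof}

\subsection{Calabi--Yau threefolds}
Let $\zeta=e^{2\pi i/3}$ and $C=\C/(\Z+\Z\zeta)$. Multiplication by $\zeta$ on $C^3$ has $27$ fixed points. Let $Z$ be the blow-up of $C^3/\Z_3$ at its singular points.

Next, let $S$ be a K3 surface with a non-symplectic automorphism of order three whose fixed locus consists of three points. Such surfaces form a six dimensional family \cite{AS}. The automorphism acts on the three tangent planes by one and the same scalar. We let $\Z_3$ act on $C$ by this scalar too. Then $(S\times C)/\Z_3$ has nine singular points of type $\C^3/\Z_3$. Let $X_S$ be its blow-up at these points.

The threefolds $Z$ and $X_S$ have trivial canonical bundle. They are simply connected, because in each case the lifts of the elements of $\Z_3$ to the universal cover form a group generated by elements with fixed points. So both have holonomy $SU(3)$.

For a cube root of unity $\xi\neq1$, put
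$$\cE(\xi)=\frac{3p(\xi)^2}{(1-\xi)^2}.$$
Let $\cE(1)=\sum_i(-1)^i\ch H^i(S,\Och)=2-20y+2y^2+O(q)$ be the elliptic genus of a K3 surface.

\begin{thm}\label{thm:threefold}
Let $X$ be $Z$ or $X_S$, and write $h_i(X)=\ch H^i(X,\Och)$. Then
$$h_0(X)=A_3(1),\qquad h_2(X)=y^3h_1(X)^\vee,\qquad h_3(X)=y^3A_3(1)^\vee,$$
and
\begin{align*}
h_1(Z)&=27\,\cL_3+A_3(1)+\frac13\sum_{\xi^3=1}(3\xi^{-1}-1)\,p(\xi)^3,\\
h_1(X_S)&=9\,\cL_3+A_3(1)+\frac13\sum_{\xi^3=1}p(\xi)\Big(\xi^{-1}A_2(\xi)+y^2A_2(\xi^{-1})^\vee-\cE(\xi)\Big).
\end{align*}
In particular, the characters of $X_S$ do not depend on $S$.
\end{thm}
\begin{proof}
The formulas for $h_0$, $h_2$ and $h_3$ follow from \eqref{eqn:sections} and \eqref{eqn:duality}. Let $\tilde Y$ be $C^3$ or $S\times C$. By (ii) and (iv),
$$H^i(U,\Och)=H^i(\tilde Y,\Och)^{\Z_3},\qquad i=0,1.$$
Let $g_\xi\in\Z_3$ be the element whose pullback multiplies cotangent vectors at the fixed points by $\xi$. By Theorem \ref{thm:sequence}, it suffices to find the graded trace of $g_\xi$ on $H^1(\tilde Y,\Och)-H^0(\tilde Y,\Och)$ and to average over $\xi$.

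On $C^e$, translation invariant coordinates give $\Och\cong\bW(\C^e)\otimes\cO$, and $g_\xi$ acts on $H^1(C^e,\cO)$ by $\xi^{-1}$. So its traces on $H^0(C^e,\Och)$ and $H^1(C^e,\Och)$ are $p(\xi)^e$ and $e\xi^{-1}p(\xi)^e$. Taking $e=3$ gives $h_1(Z)$.

On $S$, let $\tau_i$ be the trace of $g_\xi$ on $H^i(S,\Och)$. The pullback by $g_\xi$ multiplies the volume form by $\xi^2$. So it acts on the generators of $H^0(S,\Och)=\cA_2$ as the scaling by $\xi$ does, and $\tau_0=A_2(\xi)$. By \eqref{eqn:duality}, $\tau_2=y^2A_2(\xi^{-1})^\vee$. Moreover
$$\tau_0-\tau_1+\tau_2=\cE(\xi).$$
For $\xi=1$ this is the definition of $\cE(1)$, and for $\xi\neq1$ it is the holomorphic Lefschetz formula for the bundle $\bW(TS)$. By the K\"unneth formula, the trace on $H^1-H^0$ of $S\times C$ is
$$p(\xi)\big(\tau_1+\xi^{-1}\tau_0-\tau_0\big)=p(\xi)\big(\xi^{-1}\tau_0+\tau_2-\cE(\xi)\big).$$
This gives $h_1(X_S)$.
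\end{proof}

\begin{remark}
Expanding \eqref{eqn:L}, we find
$$\cL_3=y+(1+y)(9+11y+8y^2+y^3)\,q+O(q^2),$$
and hence
\begin{align*}
h_1(Z)&=36y+(1+y)(244+324y+208y^2+36y^3)\,q+O(q^2),\\
h_1(X_S)&=18y+6y^2+O(q).
\end{align*}
The constant terms give the Hodge numbers $(h^{1,1},h^{2,1})=(36,0)$ and $(18,6)$. The sheaf $\Och[1,0]$ has graded pieces $TZ$, $T^*Z$ and $\End TZ$. The coefficient $244=0+36+208$ of $q\,y^0$ agrees with the known value $\dim H^1(Z,\End TZ)=208$; see \cite{AP}.
\end{remark}

\section{Calabi--Yau manifolds containing a Fano divisor}\label{sec:growth}

In this section we set $y=1$ and $q=e^{-1/t}$, where $t$ is a large real number. Then $\Theta$ is a number, and $\log\Theta\sim\pi^2t/2$ as $t\to\infty$. The letters $c$ and $C$, with or without subscripts, denote positive constants. For a dominant weight $\lambda\in\Z^e$, let $V_\lambda$ be the irreducible representation of $GL_e$, and let $|\lambda|$ be the Euclidean norm.

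\subsection{Estimates in the $\beta\gamma-bc$ system}
For a monomial $u\in\bW(\C)$, let $w(u)$ be the number of factors $\alpha,c$ minus the number of factors $\beta,b$. Give each monomial of conformal weight $k$ the probability $q^k/\Theta$. Then $w(u)$ becomes a random variable $\mathbf w$.

\begin{lemma}\label{lem:moments}
\begin{enumerate}[(a)]
\item For every $A>0$, $\liminf_{t\to\infty}\Prob(\mathbf w>At)>0$.
\item Write $\bW(\C^e)[k]=\bigoplus_\lambda V_\lambda^{\oplus m_{k,\lambda}}$. For each $n\geq1$ and all large $t$,
$$\sum_{k,\lambda}q^km_{k,\lambda}\dim V_\lambda\,(1+|\lambda|)^n\leq C\,t^n\,\Theta^e.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For real $|\theta|<1$, the mean of $e^{\theta\mathbf w/t}$ is
$$\frac{p(e^{\theta/t})}{p(1)}=\frac{1+e^{\theta/t}}2\prod_{j\geq1}\Big(1+\frac{\sinh^2(\theta/2t)}{\cosh^2(j/2t)}\Big)\Big(1-\frac{\sinh^2(\theta/2t)}{\sinh^2(j/2t)}\Big)^{-1}.$$
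The sum over $j$ of the first fractions is $O(1/t)$. The second fraction is at most $\theta^2/j^2$ and tends to this value. So the mean tends to $\pi\theta/\sin\pi\theta$. It follows that each moment of $\mathbf w/t$ is bounded for large $t$, and that $\mathbf w/t$ converges in law. The limit law is not bounded above, because $\pi\theta/\sin\pi\theta\to\infty$ as $\theta\to1$. This proves (a).

For (b), we claim that the mean of $|\nu|^2$ over the weights $\nu$ of $V_\lambda$ is at least $|\lambda|^2/(e+1)$. The central parts of $\nu$ and $\lambda$ agree. If $e\geq2$, the mean square of the traceless part of $\nu$ is $(e-1)/(e^2-1)$ times the Casimir eigenvalue of $\mathfrak{sl}_e$, and this eigenvalue is at least the square of the traceless part of $\lambda$. The claim follows.

By Jensen's inequality, $|\lambda|^{2n}$ is at most a constant times the mean of $|\nu|^{2n}$. Up to sign, the coordinates of the weight $\nu$ of a random monomial in $\bW(\C^e)$ are independent copies of $\mathbf w$. The bounds on the moments and the Cauchy--Schwarz inequality now give (b).
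\end{proof}

\subsection{Estimates for tensor bundles}
We write $h^i$ for the dimension of $H^i$, and $\cT_\lambda$ for the bundle associated with the tangent bundle and the representation $V_\lambda$.

\begin{lemma}\label{lem:bundles}
Let $B$ be a projective manifold of dimension $e\geq1$, and let $L$ be an ample line bundle on $B$. For all $\lambda$ and all integers $w\geq0$, the bundle $\cV=\cT_\lambda\otimes L^w$ satisfies
\begin{enumerate}[(a)]
\item $h^i(\cV)\leq C\rk\cV\,(1+|\lambda|+w)^e$ for every $i$;
\item $h^0(\cV)-h^1(\cV)\geq\rk\cV\,\big(c\,w^e-C(1+|\lambda|)^e\big)$.
\end{enumerate}
The constants depend only on $B$ and $L$.
\end{lemma}
\begin{proof}
Fix a K\"ahler metric on $B$ and a metric of positive curvature on $L$. The curvature of $\cT_\lambda$ has operator norm at most $C|\lambda|$. Put $\kappa=1+|\lambda|+w$. The Dolbeault Laplacian on $\cV$-valued $(0,i)$ forms satisfies $2\Box=\nabla^*\nabla+R$ with $\|R\|\leq C\kappa$. Let $\Delta\geq0$ be the Laplacian on functions. By the domination of heat kernels \cite{HSU},
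$$h^i(\cV)\leq\Tr e^{-2\Box/\kappa}\leq C\rk\cV\,\Tr e^{-\Delta/\kappa}\leq C'\rk\cV\,\kappa^e.$$
This proves (a).

Suppose $w\geq C_1(1+|\lambda|)$ with $C_1$ large. Then $\cV$ tensored with the anticanonical bundle is Nakano positive, so $\cV$ has no higher cohomology. By Riemann--Roch and Chern--Weil theory,
$$\frac{\chi(\cV)}{\rk\cV}=\frac{L^e}{e!}\,w^e+O\big(w^{e-1}(1+|\lambda|)\big).$$
This is at least $c\,w^e$ once $C_1$ is large enough. If instead $w<C_1(1+|\lambda|)$, then (b) follows from (a) after enlarging $C$.
\end{proof}

For the rest of the section, $X$ is a Calabi--Yau manifold of dimension $d\geq2$, and $E\subset X$ is a smooth connected divisor which is a Fano manifold. By adjunction, $L=\cO_E(-E)$ is ample. We use the following theorem of Campana and P\u aun \cite{CP}: on a projective manifold with pseudoeffective canonical bundle, every torsion-free quotient of a tensor power of the cotangent bundle has pseudoeffective determinant.

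\begin{lemma}\label{lem:open}
$h^0(X\setminus E,\Och[k])\leq\dim\bW(\C^d)[k]$.
\end{lemma}
\begin{proof}
By the filtration in \ref{sub:filtration}, it suffices to prove $h^0(X\setminus E,\cT_\lambda)\leq\rk\cT_\lambda$.

Let $H$ be an ample divisor. Since $H^{d-2}E^2<0$, there is $\kappa>0$ such that the class $\eta=H^{d-2}(H+\kappa E)$ satisfies $\eta\cdot E=0$. Every other prime divisor $D$ has $\eta\cdot D>0$. So $\eta$ is nonnegative on pseudoeffective classes.

Let $\cG\subset\cT_\lambda$ be the saturated subsheaf which is generically spanned by the sections on $X\setminus E$. The canonical bundle is trivial, so $\cT_\lambda$ is a summand of a tensor power of $T^*X$, and $c_1(\cT_\lambda)=0$. The theorem above gives $\eta\cdot c_1(\cG)\leq0$. Hence a nonzero section of $\det\cG$ on $X\setminus E$ has no zeros there. The ratio of two such sections is a rational function whose divisor is a multiple of $E$, so it is constant.

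Choose sections $s_1,\dots,s_r$ on $X\setminus E$ which form a basis of $\cG$ at the generic point. Any other section is $\sum f_is_i$. Both $s_1\wedge\dots\wedge s_r$ and $f_i\,s_1\wedge\dots\wedge s_r$ are sections of $\det\cG$ on $X\setminus E$. So the $f_i$ are constant, and $h^0(X\setminus E,\cT_\lambda)=r\leq\rk\cT_\lambda$.
\end{proof}

\subsection{A subsheaf of polar parts}
Let $\cP=\Och(*E)/\Och$, as before.

\begin{lemma}\label{lem:subsheaf}
For each integer $w_0$, there is a subsheaf $\cP_{w_0}\subset\cP$, graded by conformal weight, with a filtration that is finite in each conformal weight and has associated graded sheaf
$$\bigoplus_{w\geq w_0}\ \bigoplus_{u:\ w(u)>w}u\otimes\bW(TE)\otimes L^w.$$
Here $u$ runs over the monomials of $\bW(\C)$, and it only shifts the conformal weight.
\end{lemma}
\begin{proof}
Choose local coordinates with $E=\{\gamma^1=0\}$. By \eqref{eqn:local}, a local section of $\Och(*E)$ is a sum of terms $u\,u'\otimes f$. Here $u$ is a monomial in the modes with upper index $1$, $u'$ is a monomial in the other modes, and $f\in\cO(*E)$. Let $\mathcal F^w$ be the span of the terms with $w(u)+\operatorname{ord}_Ef\geq w$.

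The modes of $\gamma^1,c^1$ raise this filtration by one, the modes of $\beta^1,b^1$ lower it by at most one, and the modes of the other generators preserve it. By Taylor expansion, the modes of a function $f$ raise it by $\operatorname{ord}_Ef$. Hence $(\mathcal F^w)_{(n)}\mathcal F^{w'}\subset\mathcal F^{w+w'}$, and $Q\in\mathcal F^0$.

Let $\tilde\gamma^i$ be other coordinates with $E=\{\tilde\gamma^1=0\}$. For $i>1$, the function $\partial\gamma^1/\partial\tilde\gamma^i$ vanishes on $E$. So \eqref{eqn:change} shows that $\tilde\gamma^1,\tilde c^1\in\mathcal F^1$, that $\tilde b^1,\tilde\beta^1\in\mathcal F^{-1}$, and that the remaining new generators lie in $\mathcal F^0$. Thus the new filtration is contained in the old one, and by symmetry they agree.

Let $\cP_{w_0}$ be the image of $\mathcal F^{w_0}$ in $\cP$. It is spanned by the terms in which the order $j$ of the pole of $f$ satisfies $1\leq j\leq w(u)-w_0$. Filter it first as in \ref{sub:filtration}, then by $j$, and then by $w(u)$. After the first two steps the pieces are subbundles of $\bW(TX)|_E\otimes L^{-j}$. The last filtration is the one induced by
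$$0\to TE\to TX|_E\to L^{-1}\to0.$$
In its graded pieces, $u'$ transforms as a section of $\bW(TE)$, and $u$ as a section of $L^{w(u)}$. Putting $w=w(u)-j$ gives the statement.
\end{proof}

\subsection{The growth of the first cohomology}

\begin{thm}\label{thm:growth}
Let $X$ be a Calabi--Yau manifold of dimension $d\geq2$ which contains a smooth Fano divisor. Then for all large $t$,
$$c\,t^d\,\Theta^d\ \leq\ \sum_{k\geq0}\dim H^1(X,\Och[k])\,e^{-k/t}\ \leq\ C\,t^d\,\Theta^d.$$
An upper bound of this form holds for every $H^i$ on every projective manifold of dimension $d$. Moreover, as $n\to\infty$,
$$\log\sum_{k\leq n}\dim H^1(X,\Och[k])\sim\pi\sqrt{2dn}.$$
\end{thm}
\begin{proof}
The upper bound follows from the filtration in \ref{sub:filtration}, Lemma \ref{lem:bundles}(a) with $w=0$, and Lemma \ref{lem:moments}(b).

For the lower bound, put $e=d-1$. In a short exact sequence of sheaves, the value of $h^0-h^1$ on the middle term is at least the sum of its values on the other two. Apply this to the filtration in Lemma \ref{lem:subsheaf} with $w_0\geq0$, and use Lemma \ref{lem:bundles}(b) on $E$ and Lemma \ref{lem:moments}(b). We obtain
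\begin{equation}\label{eqn:lower}
\sum_kq^kh^0(\cP_{w_0}[k])\geq\Theta^d\sum_{w\geq w_0}\Prob(\mathbf w>w)\,(c_0w^e-C_0t^e),
\end{equation}
where $c_0$ and $C_0$ do not depend on $t$ or $w_0$. The sums converge absolutely, since $\mathbf w$ has finite moments.

Choose $A$ with $c_0A^e\geq2C_0$, and put $w_0=\lceil At\rceil$. Then $c_0w^e-C_0t^e\geq c_0w^e/2$ for all $w\geq w_0$. Keeping only the terms with $w_0\leq w<2w_0$, we see that for large $t$ the right side of \eqref{eqn:lower} is at least
$$\frac{c_0}2\,(At)^d\,\Prob(\mathbf w>3At)\,\Theta^d.$$
By Lemma \ref{lem:moments}(a), this is at least $c_1t^d\Theta^d$.

Now use the exact sequence
$$H^0(X\setminus E,\Och)\to H^0(X,\cP)\to H^1(X,\Och).$$
Together with Lemma \ref{lem:open}, it gives
$$\sum_kq^k\dim H^1(X,\Och[k])\geq(c_1t^d-1)\,\Theta^d.$$
This proves the lower bound.

The logarithm of the series is therefore asymptotic to $d\pi^2t/2$. The last statement follows from the Tauberian theorem of Hardy and Ramanujan \cite{HR}: for $a_k\geq0$, if $\log\sum a_ke^{-k/t}\sim\alpha t$ as $t\to\infty$, then $\log\sum_{k\leq n}a_k\sim2\sqrt{\alpha n}$.
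\end{proof}

\begin{remark}
The theorem applies to every Calabi--Yau threefold which contains a smooth del Pezzo surface, with no condition on the Euler number. Examples are $Z$, the threefolds $X_S$, and the Weierstrass elliptic threefold over $\mathbb P^2$, whose Euler number is $-540$. By \eqref{eqn:duality}, $H^{d-1}$ has the same growth as $H^1$. For holonomy $SU(d)$, on the other hand, \eqref{eqn:odake} and \eqref{eqn:sections} bound the generating series of $H^0$ by $C\sqrt t\,\Theta$, whatever $d$ is.
\end{remark}

\begin{thebibliography}{MSV}

\bibitem[AP]{AP} P. S. Aspinwall and M. R. Plesser, \textit{Elusive worldsheet instantons in heterotic string compactifications}, arXiv:1106.2998.

\bibitem[AS]{AS} M. Artebani and A. Sarti, \textit{Non-symplectic automorphisms of order 3 on K3 surfaces}, Math. Ann. 342 (2008), 903--921.

\bibitem[BO]{BO} F. Bogomolov and B. de Oliveira, \textit{Hyperbolicity of nodal hypersurfaces}, J. Reine Angew. Math. 596 (2006), 89--101.

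\bibitem[Bor]{Bor} L. Borisov, \textit{Vertex algebras and mirror symmetry}, Comm. Math. Phys. 215 (2001), 517--557.

\bibitem[CP]{CP} F. Campana and M. P\u aun, \textit{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[HR]{HR} G. H. Hardy and S. Ramanujan, \textit{Asymptotic formulae for the distribution of integers of various types}, Proc. London Math. Soc. (2) 16 (1917), 112--132.

\bibitem[HSU]{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, \textit{Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. 15 (1980), 27--37.

\bibitem[Kap]{Kap} A. Kapustin, \textit{Chiral de Rham complex and the half-twisted sigma-model}, arXiv:hep-th/0504074.

\bibitem[LS]{LS} A. Linshaw and B. Song, \textit{The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds II}, Comm. Math. Phys. 399 (2023); arXiv:2109.08338.

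\bibitem[MS1]{MS1} F. Malikov and V. Schechtman, \textit{Chiral de Rham complex. II}, arXiv:math/9901065.

\bibitem[MS2]{MS2} F. Malikov and V. Schechtman, \textit{Chiral Poincar\'e duality}, Math. Res. Lett. 6 (1999), 533--546.

\bibitem[MS3]{MS3} F. Malikov and V. Schechtman, \textit{Deformations of chiral algebras and quantum cohomology of toric varieties}, arXiv:math/0001170.

\bibitem[MSV]{MSV} F. Malikov, V. Schechtman and A. Vaintrob, \textit{Chiral de Rham complex}, Comm. Math. Phys. 204 (1999), 439--473.

\bibitem[O1]{O1} S. Odake, \textit{Character formulas of an extended superconformal algebra relevant to string compactification}, Internat. J. Modern Phys. A 5 (1990), 897--914.

\bibitem[O2]{O2} S. Odake, \textit{$c=3d$ conformal algebra with extended supersymmetry}, Modern Phys. Lett. A 5 (1990), 561--580.

\bibitem[S1]{S1} B. Song, \textit{The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds}, Comm. Math. Phys. 382 (2021), 351--379.

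\bibitem[S2]{S2} B. Song, \textit{Chiral Hodge cohomology and Mathieu moonshine}, arXiv:1705.04060.

\bibitem[W]{W} K. Wendland, \textit{Hodge-elliptic genera and how they govern K3 theories}, Comm. Math. Phys. 368 (2019), 187--221.

\end{thebibliography}

\end{document}
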